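# Robust Parallel Computation in a Well-Mixed Solution of Bounded Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We translate every $n$-state nondeterministic finite automaton (NFA) into a bimolecular, mass-conserving chemical reaction network that processes each input symbol in time polylogarithmic in $n$, although its total concentration is $1$ and its rate constants are at most $1$. More generally, a sequential circuit of width $n$ and depth $d$ takes time $(d\log n)^{O(1)}$ per symbol. The simulation stays correct forever under adversarial perturbations of the rate constants, input signal and initial state, and under small leaks. Polynomially many species suffice for rate errors of relative size $\Theta(1/\log^4 n)$, and quasi-polynomially many suffice for errors of any fixed factor. A converse shows that fast robust networks have exactly the power of shallow sequential circuits. Over growing alphabets, a network with $s$ species can need time $\Omega(\log(n/\log s))$ per symbol. The main idea is that smooth local decoding of an error-correcting code equalizes the concentrations of many dilute species at once.

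## 1. Introduction

Molecular programs are commonly written as chemical reaction networks (CRNs), which can then be compiled into DNA [20]. Much of their appeal lies in the fact that all reactions run simultaneously. Klinge, Lathrop, and Lutz [15] used this parallelism to simulate an $n$-state NFA in real time with $O(n)$ species, robustly against perturbations of rate constants, inputs, initial concentrations and measurements. They asked which further computations can be made robust, and how species count, time and robustness trade against each other. Ellis, Klinge, and Lathrop [9] extended the approach to Boolean circuits and latches.

Time in a CRN is meaningful only when concentrations and rate constants are bounded, since raising either speeds up the network. Physics bounds both: a solution has finite density [8], and molecules cannot react more often than they collide. The networks of [9, 15] use a unit of concentration for every state or gate. If their total concentration and rate constants are scaled down to $1$, a molecule waits time $\Omega(n)$ to meet its partners, and the parallelism disappears. The subset construction avoids this dilution, but it needs exponentially many species. Limits on the speed of well-mixed circuits have been studied before [19] and are a stated motivation for tethering circuits to surfaces [7].

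Our objective is to show that dilution costs only a polylogarithmic amount of time. We work with *unit networks*, which are bimolecular, conserve the number of molecules, and have total concentration $1$ and rate constants at most $1$. We prove the following.

1. Every sequential circuit of width $n$ and depth $d$ is robustly simulated by a unit network in time $(d\log n)^{O(1)}$ per symbol (Theorem 6.3). NFAs are the case $d=1$. The number of species is polynomial for rate errors of relative size $\Theta(1/\log^4n)$, and quasi-polynomial for errors of any fixed factor.
2. In the first case, polynomially many molecules suffice under stochastic kinetics (Corollary 6.7).
3. Conversely, every fast robust unit network is simulated by a shallow sequential circuit. This characterizes what such networks compute (Corollary 7.2).
4. Some NFAs need time $\Omega(\log(n/\log s))$ per symbol with $s$ species. For these, real time requires $2^{\Omega(n)}$ species (Theorem 7.3).

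We know of no earlier robust construction that achieves subpolynomial time at bounded density with even quasi-polynomially many species. Our exponents and constants are large, so the results concern what well-mixed chemistry can do and are not laboratory designs.

The difficulty is as follows. Useful collisions between dilute species are rare, but their products can be amplified exponentially fast. However, a collision multiplies two concentrations, so relative errors can double with each layer of logic. After logarithmically many layers a few gates may own the whole solution. A dilute species cannot quickly limit its own concentration, because it almost never meets itself.

We store the state as a Reed–Muller codeword and continually rebuild each position from randomly chosen other positions. Each query of the decoder is uniformly distributed. Hence, to first order, the production of every position depends on the old concentrations only through their *average*. Imbalances are not inherited, and a single feedback loop per stage controls the average.

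Several ingredients are borrowed. Arora, Rabani, and Vazirani [4] and Pudlák [18] showed that random pairing in an infinite population has the power of parallel computation. Their pairing probabilities are exact, so the difficulty above does not arise. Our arithmetic on encoded hypercube computations follows Spielman [21] and the degree reduction of [5]; see also [3]. Decoding along quadratic curves is due to Gemmell and Sudan [13], smooth decoders to Katz and Trevisan [14], and restoration by voting to von Neumann [17]. The three-pulse input format and the use of two state buffers come from [15]. Other universality results for CRNs and population protocols [2, 6, 10, 12] simulate sequential or analog machines. What is new here is the use of smoothness to stabilize concentrations.

Sections 2 and 3 define the model and its robustness requirement. Section 4 gives an amplifier, and Section 5 assembles amplifiers into self-balancing registers. Section 6 proves the main theorem, Section 7 proves the converse and the lower bound, and Section 8 concludes. Technical proofs are in the appendices.

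## 2. Unit Reaction Networks and Sequential Circuits

We write $|\cdot|$ for the $\ell^1$ norm of a vector. The notation $v\in\kappa^{\pm j}v'$ means $\kappa^{-j}v'\le v\le\kappa^jv'$, coordinatewise for vectors. Logarithms are binary unless written $\ln$.

An *input/output CRN* [15] has finitely many input species, state species and reactions. Input species occur only as catalysts, and their concentrations $u(t)$ are supplied externally. The rate of a reaction is its rate constant times the product of its reactants' concentrations. Summing the net effects of the reactions, weighted by their rates, gives the mass action system $x'=F_k(x,u)$, where $k$ is the vector of rate constants.

A *unit network* is an input/output CRN with an initial state $x_0$ and two output species $Z_0,Z_1$, such that:

1. every reaction has the form $A\to C$ or $A+B\to C+D$;
2. the rate constants of all reactions with the same reactants sum to at most $1$;
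3. $|x_0|=1$.

We write $s$ for its number of state species.

A *layer* of width $n$ is a map $\{0,1\}^n\to\{0,1\}^n$ in which each output bit is an OR of some input bits and negated input bits. A *sequential circuit* of width $n$ and depth $d$ over an alphabet $\Sigma$ consists of an initial vector $\xi_0$ and, for each $a\in\Sigma$, a composition $C_a$ of $d$ layers. It accepts $a_1\cdots a_k$ if the first bit of $C_{a_k}\cdots C_{a_1}\xi_0$ is $1$.

Any Boolean circuit can be layered with polynomial width and a constant factor increase in depth. An NFA with $n-1$ states is a sequential circuit of width $n$ and depth $1$, whose vector records acceptance and the set of reachable states.

## 3. Requirements and Robustness

Let $\Sigma'=\Sigma\cup\{\mathsf r,\mathsf c\}$. For each $a\in\Sigma'$ there is an input species $X_a$ with continuous concentration $u_a(t)\in[0,1]$. We use the input format of [15], stretched so that a symbol lasts time $T=12\tau$.

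An *$a$-pulse at $t_0$* is an interval $[t_0,t_0+4\tau]$ on which all other inputs vanish, with $u_a=1$ on $[t_0+\tau,t_0+2\tau]$ and $u_a=0$ on $\{t_0\}\cup[t_0+3\tau,t_0+4\tau]$. For $a\in\Sigma$, an *$a$-event* is an $\mathsf r$-pulse, an $a$-pulse and a $\mathsf c$-pulse in immediate succession.

A signal is *$T$-proper* if it vanishes outside a finite or infinite sequence of events with disjoint interiors. A time $t\ge0$ is *quiet* if it is not interior to an event. Let $w(t)$ be the string of events completed by time $t$.

Let $\rho\ge1$ and $\delta,\lambda\in[0,1]$. A *$(\rho,\delta,\lambda)$-run* on input $u$ is a nonnegative, locally absolutely continuous solution of
$$x'=F_{\hat k(t)}(x,\hat u(t))+e(t),$$
where an adversary chooses $x(0)$ and the measurable functions $\hat k,\hat u,e$ subject to the following conditions.

- *Rate constants:* $\hat k(t)\in\rho^{\pm1}k$, independently for each reaction.
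- *Input:* $\hat u(t)\ge0$ and $|\hat u(t)-u(t)|\le\delta$.
- *Initial state:* $|x(0)-\tilde x|\le\lambda$ for some $\tilde x\in\rho^{\pm1}x_0$.
- *Leak:* $|e(t)|\le\lambda$, and the coordinates of $e(t)$ sum to zero.

A unit network *$(\rho,\delta,\lambda)$-robustly recognizes* $\mathcal L\subseteq\Sigma^*$ *in time $T$ per symbol* if, in every such run on every $T$-proper input,
$$z_{\chi}(t)\ge0.9\,|x(t)|\quad\text{at every quiet time }t.$$
Here $z_\chi$ is the concentration of $Z_\chi$, and $\chi$ is $1$ if $w(t)\in\mathcal L$ and $0$ otherwise. This margin also tolerates constant measurement errors.

Unlike [15], we perturb rate constants and initial concentrations multiplicatively, because they now have very different magnitudes. We also allow leaks between arbitrary species, so stored information must be actively maintained.

## 4. Amplification

Fix $\rho>1$ and integers $N\ge2$, $Q\ge3$ and $P\ge1$. In Section 6 these integers will be the code length, a bound on the number of queries, and a bound on the number of modules. Define
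$$
\begin{gathered}
\kappa=\rho^3,\qquad \eta=1-1/\rho,\qquad W=\kappa^{24(Q+1)},\qquad \Lambda=\kappa^{23}W,\qquad \Gamma=\Lambda^{Q+1},\\
\beta=\left\lceil\left(\frac{\Gamma(\Gamma-1)(W-1)}{\eta}\right)^2\right\rceil,\qquad \varepsilon=\frac1{8Q^2\Gamma},\qquad \zeta=\frac{\eta\varepsilon^2}{N^3},\qquad M=\frac{1000\kappa^{20}P}{\eta},\\
\Xi=MNQ\Gamma,\qquad G=\lceil c_1\log\Xi\rceil,\qquad K=\frac{2\kappa^{16}G^2}{\eta},\qquad \theta=4\kappa^4G,\qquad \Theta=Q\theta .
\end{gathered}
$$
Note that $\beta$ and $\varepsilon$ depend only on $\rho$ and $Q$.

A quantity is *negligible* if its absolute value is at most $2^{-G}(\Xi G)^C$ for an absolute constant $C$ independent of $c_1$. Only finitely many such constants occur below. We fix the absolute constant $c_1$ so large that every negligible quantity we meet is at most $\zeta$. Since $1\pm\eta\in\rho^{\pm1}$, small errors are absorbed by the rule
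$$v\ge1/\Gamma\ \text{ and }\ |e|\le N^3\zeta\quad\Longrightarrow\quad v+e\in\rho^{\pm1}v.\tag{4.1}$$

We first build an *open network*, which may create and destroy molecules. It will later be closed and rescaled.

**Construction 4.1.** A *stage* with finite label set $\mathcal C$ has species $B$, $Y_\sigma$ and $A_{\sigma,j}$, for $\sigma\in\mathcal C$ and $0\le j\le G$. Its reactions are
$$A_{\sigma,j}\xrightarrow{K}2A_{\sigma,j+1}\ \ (j<G),\qquad A_{\sigma,G}\xrightarrow{1}\emptyset,$$
$$\emptyset\xrightarrow{1}B,\qquad A_{\sigma,G}+B\xrightarrow{K}A_{\sigma,G}+Y_\sigma,\qquad Y_\sigma\xrightarrow{1}\emptyset.$$
Other reactions may use the $Y_\sigma$ as catalysts and may produce the $A_{\sigma,0}$. The *feed* $f_\sigma(t)$ is $2^G$ times the production rate of $A_{\sigma,0}$, computed with unperturbed rate constants.

Intuitively, the molecules count their own generations, so the gain is $2^G$ whatever the rate constants are. The amplified molecules then compete for a fixed supply of blanks $B$, which normalizes the total.

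Write $y_\sigma$ for the concentration of $Y_\sigma$, and write $y_E$ and $f_E$ for sums over $E\subseteq\mathcal C$.

A trajectory of an open network on $(-\infty,t_*]$ is *admissible* if it is nonnegative, has norm at most $3\kappa M$, and solves the mass action system with rate constants perturbed by factors in $\kappa^{\pm1}$ and with an added disturbance. The norm of the disturbance must be negligible even after its $A$-coordinates are multiplied by $2^G$.

**Lemma 4.2 (Stage Lemma).** *Suppose that a stage has total feed $f_{\mathcal C}\in\kappa^{\pm7}$ throughout an admissible trajectory. Then at every time $t$ its total concentration is at most $4\kappa^{10}$, we have $y_{\mathcal C}(t)\in\kappa^{\pm3}$, and for every $E\subseteq\mathcal C$,*
$$\kappa^{-19}\inf_{[t-\theta,t]}f_E-\zeta\ \le\ y_E(t)\ \le\ \kappa^{19}\sup_{[t-\theta,t]}f_E+\zeta .$$

The proof is in Appendix A.

## 5. Self-Balancing Registers

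A *register* is a stage with label set $I\times V$. Here $I$ is a set of $1$ or $N$ *positions* and $V$ is a set of *values*. Its *total* is $y_{I\times V}$, and the *weight* of position $i$ is
$$w_i=|I|\,y_{\{i\}\times V}/y_{I\times V}.$$
The weights have average exactly $1$.

A *program* for a register is a procedure with a finite memory, a fixed initial memory state, and a fixed number $Q'\le Q$ of steps. It receives a position $i\in I$ and one of $N^2$ *seeds* $r$. At step $k$ it chooses $\ell\in\{1,\dots,\beta\}$ and queries a position $j_k(i,r,\ell)$ of a register $R_k$. The register $R_k$ depends only on $k$ and may be the program's own register. The program then updates its memory as a function of $i,r,k,\ell$, the answer and the old memory. After step $Q'$ it returns a value in $V$.

The program is *smooth* if, for all $i$ and $k$ and a uniformly random seed, the $\beta$ positions $j_k(i,r,\ell)$ are uniform and pairwise independent.

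**Construction 5.1.** A program is compiled into stages $0,\dots,Q'$. For $k<Q'$, the labels of stage $k$ are the triples $(i,r,q)$, where $q$ is a memory state. Stage $0$ uses only the initial memory state. Stage $Q'$ is the register itself.

Each label $\sigma$ of stage $0$ has the reaction $\emptyset\to A_{\sigma,0}$, with rate constant $2^{-G}/(|I|N^2)$. For each label $\sigma=(i,r,q)$ of stage $k-1$, each choice $\ell$ and each answer $v$, there is a *query reaction*
$$Y_\sigma+Y_{(j,v)}\ \xrightarrow{\,2^{-G}|I_k|/\beta\,}\ Y_\sigma+Y_{(j,v)}+A_{\sigma',0}.\tag{5.1}$$
Here $j=j_k(i,r,\ell)$, the species $Y_{(j,v)}$ belongs to $R_k$, the position set of $R_k$ is $I_k$, and $\sigma'$ is the resulting label of stage $k$. Identical reactions are merged by adding their rate constants.

For the next two lemmas, consider an admissible trajectory of a network of compiled smooth programs. The programs may also read a *sensor*, which is a family of species $Y_v$ with total in $\kappa^{\pm3}$, treated as a register with one position. Assume that for $t\le0$ all total feeds and all weights lie in $\kappa^{\pm1}$.

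**Lemma 5.2 (Balance Lemma).** *At all times every total feed lies in $\kappa^{\pm7}$ and every weight lies in $W^{\pm1}$.*

This is the central lemma. The direct estimate of a new weight loses a factor $W$ for each query, which could never close an induction. Smoothness removes that loss. The lemma makes no assumption about the stored values, so it also holds while they change.

A *specification* of a register gives a set $E_i\subseteq V$ of allowed values at each position. The register's *error* for this specification is $\max_i|I|\sum_{v\notin E_i}y_{(i,v)}$. The register *holds* a word $g:I\to V$ if its error for $E_i=\{g(i)\}$ is at most $\varepsilon$.

**Lemma 5.3 (Restoration Lemma).** *Fix specifications for the registers that a program reads, and a specification for its output. Suppose that every execution with at most one disallowed answer returns an allowed value. If the registers read have error at most $\varepsilon'$ throughout $[t-\Theta,t]$, where $\varepsilon'\ge\varepsilon$, then the output error at time $t$ is at most $4Q^2\Gamma\varepsilon'^2$. If the program makes three queries, all to registers with one position, the error is at most $36\kappa^{92}\varepsilon'^2$.*

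In particular, error $\varepsilon$ is restored to $\varepsilon/2$. Both lemmas are proved in Appendix B.

## 6. Robust Simulation of Sequential Circuits

Fix a sequential circuit of width $n\ge4$ and depth $d$. By padding, assume that $n=2^\nu$. Set
$$h=2^{\lceil(\log\nu)/6\rceil},\qquad m=\lceil2\nu/\log h\rceil,\qquad D=3mh+h^2,\qquad Q=3\big(h(2D+1)+1\big).$$
Then $D=O(\nu^{7/6})$ and $Q=O(\nu^{4/3})$. Choose a prime $p$ with $(2D+1)\beta<p\le2(2D+1)\beta$. Let $\mathbb F=\mathbb F_p$, $H=\{0,\dots,h-1\}$ and $N=p^m$.

Call the points of $H^m$ *cells* and identify them with bit strings. The first $\nu$ bits of a cell are its *row*, and the next $\nu$ bits are its *column*. For $\xi\in\{0,1\}^n$, let $\operatorname{Enc}(\xi):\mathbb F^m\to\mathbb F$ be the polynomial of degree less than $h$ in each variable whose value at a cell is the bit of $\xi$ indexed by that cell's row.

**Observation 6.1.** *There are $L=d(2\nu+2)(m+1)$ rules that, given $a\in\Sigma$, transform $\operatorname{Enc}(\xi)$ into $\operatorname{Enc}(C_a\xi)$ through polynomials of total degree at most $D$. Each rule computes its value at $i$ from old values at positions determined by $i$. The new value is either a function of $i$, $a$ and two old values, or a linear combination of $h$ old values with coefficients determined by $i$.*

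*Proof.* A *hypercube step* replaces the bit in each cell by a function of that bit and the bit in the neighboring cell across a fixed bit position. The function may depend on the cell and on $a$. A layer takes $2\nu+2$ such steps:

1. Each cell computes the contribution of its row's bit to its column's gate.
2. Take ORs across the $\nu$ row bits.
3. Clear the cells whose row and column differ.
4. Take ORs across the $\nu$ column bits.

Let $g$ have degree less than $h$ in each variable and be Boolean on $H^m$. Flipping a fixed bit permutes $H$ in one coordinate. Extend this permutation by a polynomial of degree less than $h$, obtaining a map $\pi$ of $\mathbb F^m$. The step is computed on $H^m$ by
$$g'(i)=b_0(i)+b_1(i)g(i)+b_2(i)g(\pi i)+b_3(i)g(i)g(\pi i),$$
where the $b_j$ depend on $a$ and have degree less than $h$ in each variable. The individual degrees of $g'$ sum to at most $D$.

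Now, for $k=1,\dots,m$ in turn, replace $g'(i)$ by
$$\sum_{v\in H}\mathbf 1_v(i_k)\,g'(i_1,\dots,i_{k-1},v,i_{k+1},\dots,i_m),$$
where $\mathbf 1_v$ is the Lagrange polynomial of $v$ on $H$. This preserves the values on $H^m$, brings the $k$th degree below $h$, and raises no other degree. So each hypercube step takes $m+1$ rules. ∎

To *decode* a register with positions $\mathbb F^m$ at a point $i$, fix $2D+1$ disjoint blocks of $\beta$ nonzero field elements. Seeds are pairs $(r_1,r_2)\in\mathbb F^m\times\mathbb F^m$. For each block, choose an element $\omega$ of it and query $i+\omega r_1+\omega^2r_2$. Then interpolate the answers as a polynomial in $\omega$ and evaluate at $0$.

If the answers come from a polynomial $g$ of degree at most $D$, the result is $g(i)$. For distinct nonzero $\omega,\omega'$, the vectors $(\omega,\omega^2)$ and $(\omega',\omega'^2)$ are linearly independent. Hence decoding is smooth.

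Define
$$\varepsilon_0=\frac1{72\kappa^{92}},\qquad\gamma=\frac{8\kappa^2}{\varepsilon_0},\qquad\delta=\frac{\varepsilon_0}{4\kappa^5\gamma},\qquad J=\left\lceil\log\frac{\varepsilon_0}{\varepsilon}\right\rceil,$$
$$P=(Q+1)(J+L+4)+1,\qquad\tau=(J+L+4)\Theta .$$

**Construction 6.2.** The open network has a sensor $\mathsf{Ctl}_0$ with values $\Sigma'\cup\{\bot\}$ and reactions
$$\emptyset\xrightarrow1Y_\bot,\qquad X_a+Y_\bot\xrightarrow{\gamma}X_a+Y_a,\qquad Y_v\xrightarrow1\emptyset.$$
It also has the following registers, where $\mathsf{Ctl}$ means $\mathsf{Ctl}_J$.

| Register | Positions | Values | Evaluation at position $i$ |
|---|---|---|---|
| $\mathsf{Ctl}_j$, $1\le j\le J$ | one | $\Sigma'\cup\{\bot\}$ | Read $\mathsf{Ctl}_{j-1}$. |
| $\mathsf{Sym}$ | one | $\Sigma$ | Read $\mathsf{Ctl}$ and $\mathsf{Sym}$. Take the first value if it lies in $\Sigma$, otherwise the second. |
| $\mathsf{Buf}_0$ | $\mathbb F^m$ | $\mathbb F$ | Read $\mathsf{Ctl}$. Decode $\mathsf{Main}$ and $\mathsf{Buf}_0$ at $i$. Take the first decoded value if $\mathsf{Ctl}$ gave $\mathsf r$, otherwise the second. |
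| $\mathsf{Buf}_j$, $1\le j\le L$ | $\mathbb F^m$ | $\mathbb F$ | Read $\mathsf{Sym}$, decode the required values of $\mathsf{Buf}_{j-1}$, and apply rule $j$. |
| $\mathsf{Main}$ | $\mathbb F^m$ | $\mathbb F$ | Read $\mathsf{Ctl}$. Decode $\mathsf{Buf}_L$ and $\mathsf{Main}$ at $i$. Take the first decoded value if $\mathsf{Ctl}$ gave $\mathsf c$, otherwise the second. |
| $\mathsf{Out}$ | one | $\mathbb F$ | Decode $\mathsf{Main}$ at a fixed cell of the first row. |

Each register's program performs its evaluation three times, using the same seed for all decodings. It returns a value obtained at least twice, or a default if there is none. The default of $\mathsf{Ctl}_j$ is $\bot$. These programs are smooth and have at most $Q$ steps. Compile them by Construction 5.1.

*Initial state.* Assign $\bot$ to every $\mathsf{Ctl}_j$, any symbol to $\mathsf{Sym}$, and $\operatorname{Enc}(\xi_0)$ to $\mathsf{Main}$ and $\mathsf{Buf}_0$. Assign to the other registers the words that their programs then compute. Let $f^*_\sigma$ be the probability that a program reaches the label $\sigma$ when its position, seed and choices are uniform and its answers come from these words.

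The state $x^*$ gives concentration $f^*_\sigma$ to $Y_\sigma$ and $A_{\sigma,G}$, concentration $2^{j-G}f^*_\sigma/K$ to $A_{\sigma,j}$ for $j<G$, and concentration $1/K$ to each $B$. The sensor has $y_\bot=1$ and nothing else. In this state each feed equals $f^*_\sigma$, so $x^*$ is an equilibrium for zero input.

*Closing.* Add species $Z_0,Z_1$, which serve as both fuel and output. For $v=0,1$ and any species $S$, make the following changes.

- Replace $\emptyset\xrightarrow kS$ by the reactions $Z_v\xrightarrow{k/M}S$.
- Replace $S\xrightarrow1\emptyset$ by $S\xrightarrow1Z_0$.
- Replace each doubling reaction by the reactions $A_{\sigma,j}+Z_v\xrightarrow{K/M}2A_{\sigma,j+1}$.
- Delete the product $Y_\sigma$ from (5.1).
- Add $Y_v+Z_{1-v}\xrightarrow1Y_v+Z_v$, where $Y_v$ belongs to $\mathsf{Out}$.

Start from $x^*$ together with concentration $M$ of $Z_\chi$, where $\chi$ is the first bit of $\xi_0$. Let $M'$ be the resulting total concentration.

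*Rescaling.* Divide all state concentrations by $M'$, and slow time by the factor $(K+\gamma)M'$. Put
$$T=12\tau(K+\gamma)M',\qquad\lambda=\frac{4^{-G}}{(K+\gamma)M'^2}.$$

Before rescaling, the rate constants with any given reactants sum to at most $K+\gamma$. For query reactions the sum is at most $2^{-G}N\le1$. Dividing concentrations by $M'$ multiplies rate constants by at most $M'$. The result is therefore a unit network.

**Theorem 6.3 (Main Theorem).** *Let $\mathcal L\subseteq\Sigma^*$ be accepted by a sequential circuit of width $n\ge4$ and depth $d$, and let $\rho>1$. The unit network of Construction 6.2 $(\rho,\delta,\lambda)$-robustly recognizes $\mathcal L$ in time $T$ per symbol. Its parameters satisfy the following bounds.*

*(a) If $\rho=1+c/\log^4n$ for a sufficiently small absolute constant $c>0$, then $\delta$ is at least a positive absolute constant, and*
$$T\le(d\log n)^{O(1)},\qquad s\le(nd|\Sigma|)^{O(1)},\qquad\lambda\ge(nd)^{-O(1)}.$$

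*(b) If $\rho$ is any fixed constant, then $\delta>0$ depends only on $\rho$. With implied constants depending on $\rho$,*
$$T\le(d\log n)^{O(1)},\qquad s\le(d|\Sigma|)^{O(1)}2^{O(\log^4n)},\qquad\lambda\ge d^{-O(1)}2^{-O(\log^4n)}.$$

The proof passes through the open network. An *open run* is an admissible trajectory with two further properties.

- Its input is zero for $t<0$, and is nonnegative and within $\delta$ of a $12\tau$-proper signal $u$ for $t\ge0$. We put $u=0$ for $t<0$.
- For $t\le0$ it is constant and within $4^{-G}$ of a vector in $\rho^{\pm1}x^*$.

**Lemma 6.4 (Control Lemma).** *Every open run satisfies the hypotheses of Section 5 and has total concentration at most $4\kappa^{10}P$. Let $\mathcal I=[t-(J+1)\Theta,t]$. If $u_a=1$ on $\mathcal I$, then $\mathsf{Ctl}$ holds $a$ at time $t$. If $\bot\in E$ and $u_a=0$ on $\mathcal I$ for all $a\notin E$, then $\mathsf{Ctl}$ has error at most $\varepsilon$ for $E$ at time $t$.*

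Call $\mathsf{Buf}_0$, $\mathsf{Sym}$ and $\mathsf{Main}$ the *latches*. They are *loaded* by $\mathsf r$-pulses, symbol pulses and $\mathsf c$-pulses, respectively. The *source* of $\mathsf{Buf}_0$ is $\mathsf{Main}$, and the source of $\mathsf{Main}$ is $\mathsf{Buf}_L$.

**Lemma 6.5 (Latch Lemma).** *In an open run, each latch holds its initial word until its first loading pulse begins. Suppose that a loading pulse begins at $t_0$. For $\mathsf{Sym}$, let $g$ be the symbol of that pulse. For the other latches, suppose that the source holds a polynomial $g$ of degree at most $D$ throughout the pulse. Then the latch holds $g$ from $t_0+2\tau$ until its next loading pulse begins.*

**Lemma 6.6 (Closure Lemma).** *Take a $(\rho,\delta,\lambda)$-run of the unit network on a $T$-proper input. Undo the rescaling, omit the fuel, and extend the run constantly to negative times. The result is an open run. If $t\ge0$ is quiet and $\mathsf{Out}$ holds the correct answer $\chi$ throughout $[t-\tau,t]$, then $Z_\chi$ makes up at least $0.9$ of the total concentration at time $t$.*

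These lemmas are proved in Appendices C and D.

*Proof of Theorem 6.3.* By Lemma 6.6, it suffices to follow $\mathsf{Out}$ in an open run. One disallowed answer spoils at most one of a program's three evaluations. So Lemma 5.3 applies whenever allowed answers force a unique result.

By Lemma 6.5, $\mathsf{Main}$ holds $\operatorname{Enc}(\xi_0)$ until the first $\mathsf c$-pulse, and so $\mathsf{Out}$ holds the first bit of $\xi_0$ until then. Suppose inductively that an $a$-event begins at $t_0$ and that $\mathsf{Main}$ holds $\operatorname{Enc}(\xi)$ on $[t_0,t_0+8\tau]$.

By Lemma 6.5, $\mathsf{Buf}_0$ holds $\operatorname{Enc}(\xi)$ and $\mathsf{Sym}$ holds $a$ on $[t_0+6\tau,t_0+12\tau]$. Apply Observation 6.1 and Lemma 5.3 to the $L$ rules in order. Since $L\Theta\le\tau$, the register $\mathsf{Buf}_L$ holds $\operatorname{Enc}(C_a\xi)$ on $[t_0+7\tau,t_0+12\tau]$. By Lemma 6.5, $\mathsf{Main}$ holds this word from $t_0+10\tau$ until the next $\mathsf c$-pulse. Hence $\mathsf{Out}$ holds the first bit of $C_a\xi$ from $t_0+11\tau$ until that pulse. This completes the induction and proves correctness.

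It remains to count. In case (a), $\ln\kappa=O(\eta)$ and $Q^3\eta=O(c)$. Therefore $W-1=O(Q\eta)$ and $\Gamma-1=O(Q^2\eta)$, and
$$\Gamma(\Gamma-1)(W-1)=O(Q^3\eta^2)\le\eta$$
for small $c$. Thus $\beta=1$, so $p=O(D)$ and $\log N=m\log p=O(\nu)$. The interpolation nodes are now fixed, so decoding needs only a running sum. A program therefore remembers $O(1)$ field elements and symbols. Finally, $G=O(\log(nd))$.

In case (b), $\log\Gamma$, $\log\beta$ and $\log p$ are $O(Q^2)=O(\nu^{8/3})$. A program remembers $O(1)$ symbols and $O(D)$ field elements, including all nodes and answers of its current decoding. Both $D\log p$ and $\log N$ are $O(\nu^4)$, and $G=O(\nu^4+\log d)$.

In both cases $s$ is at most $(PGN)^{O(1)}$ times the largest number of memory states. Each of $J,L,P,M',G,K$ and $\tau$ is at most $(d\log n)^{O(1)}$. The bounds follow. ∎

Tolerance of leaks also controls the noise of a finite population.

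**Corollary 6.7.** *Run this network under stochastic mass action with $\Omega$ molecules in volume $\Omega$, starting from a rounding of $\Omega x_0$. Let the rate constants and input be perturbed as in Section 3. With probability at least*
$$1-2s\lceil t_*\rceil\exp\left(-\frac{c_2\lambda^2\Omega}{\rho^3s^2}\right),$$
*at least four fifths of the molecules display the correct answer at every quiet time up to $t_*$. Here $c_2>0$ is an absolute constant.*

The proof is in Appendix E. In case (a), $(nd|\Sigma|)^{O(1)}$ molecules thus run correctly for time $2^n$ with probability at least $1-2^{-n}$.

## 7. Limits of Unit Networks

Consider any unperturbed unit network with a proper input. Match each reactant of each reaction with a product, matching input species with themselves. A molecule with a given partner then changes species at total rate at most $4$. Unimolecular reactions contribute at most $1$, inputs at most $1$, and the partner at most $2$. Hence, on probability vectors,
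$$x'=4\big(\Pi_t(x,x)-x\big),\tag{7.1}$$
where $\Pi_t$ is a stochastic kernel from pairs of species to species. In particular, on these vectors $F$ has norm at most $8$ and is $12$-Lipschitz. In this section all pulses are piecewise linear and events occur back to back from time $0$.

**Theorem 7.1.** *Suppose that a unit network with $s$ species $(1,0,\lambda)$-robustly recognizes $\mathcal L$ in time $T\ge1$ per symbol, where $\lambda>0$. Let $b=T+\log(s/\lambda)$. Then $\mathcal L$ is accepted by a sequential circuit of width $(sb)^{O(1)}$ and depth $b^{O(1)}$.*

*Proof.* Put $\alpha=\lambda/34$. A *rounding* of a probability vector $x$ is a probability vector $\tilde x\ge(1-\alpha)x$ on a fixed dyadic grid whose spacing is between $\alpha/(8s)$ and $\alpha/(4s)$. One is obtained from any $\hat x$ with $|\hat x-x|\le\alpha/(4s)$: round each number $(1-\alpha)\hat x_i+\alpha/(2s)$ down to the grid, and add the missing mass to one coordinate.

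The circuit starts from a rounding of $x_0$. On symbol $a$, it replaces its vector by a rounding of the vector's image under the flow of an $a$-event. It accepts when the $Z_1$ coordinate exceeds $1/2$.

Rounding can be imitated by a leak. Let $x(t)$ be the exact flow during one event, and write the new vector as $(1-\alpha)x(T)+\alpha y$, where $y$ is a probability vector. The path
$$(1-\alpha t/T)\,x(t)+(\alpha t/T)\,y$$
solves the mass action system up to a zero-sum error of norm at most $8\alpha+24\alpha+2\alpha/T\le\lambda$. The circuit's successive vectors therefore lie on a $(1,0,\lambda)$-run, so its answers are correct.

To compute the flow, cut the event into $O(T)$ intervals of sufficiently small constant length on which $u$ is linear. The coefficients of the resulting quadratic equation have bounded $\ell^1$ operator norm. So its solutions from points of norm at most $2$ are analytic and bounded on complex discs of constant radius. Taylor polynomials of order $O(b)$ thus achieve error $2^{-Cb}$ for any desired constant $C$. Their coefficients obey a quadratic recurrence, which can be evaluated with $b^{O(1)}$-bit arithmetic in size $(sb)^{O(1)}$ and depth $b^{O(1)}$. Errors grow by at most $e^{O(T)}$ during the event, so a sufficiently large $C$ gives the required accuracy. ∎

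Theorems 6.3 and 7.1 give the characterization.

**Corollary 7.2.** *For languages $\mathcal L_n$ over alphabets of size $n^{O(1)}$, the following are equivalent.*

1. *They have sequential circuits of width $n^{O(1)}$ and depth $(\log n)^{O(1)}$.*
2. *They are robustly recognized by unit networks with $n^{O(1)}$ species in time $(\log n)^{O(1)}$ per symbol, with $\rho\ge1+(\log n)^{-O(1)}$, constant $\delta>0$, and $\lambda\ge n^{-O(1)}$.*

*The equivalence also holds for any fixed $\rho>1$ if the width, the number of species and $1/\lambda$ are allowed to be quasi-polynomial.*

The last theorem needs no perturbations. Its proof combines the tree expansion of Wild [22] and McKean [16] with the standard bound for random access codes [1].

**Theorem 7.3.** *For every $n$ there is an NFA with $n+2$ states and $2n$ symbols such that every unit network with $s$ species that recognizes its language in time $T$ per symbol satisfies*
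$$T\ge\frac14\ln\frac{n}{40\log s}.$$

*Proof.* The symbols are $\mathrm{set}_j$ and $\mathrm{test}_j$ for $1\le j\le n$. The start state and the states $1,\dots,n$ loop on all set symbols. The start state also moves to $j$ on $\mathrm{set}_j$, and $j$ moves to the accepting state on $\mathrm{test}_j$. For $E\subseteq\{1,\dots,n\}$, let $x^E$ be the network's state after the symbols $\mathrm{set}_j$, $j\in E$, in increasing order.

Now present $\mathrm{test}_j$ during a time interval that we call $[0,T]$. Grow a binary tree backward from time $T$, with each branch splitting at rate $4$. Label the leaves at time $0$ independently from $x^E$, and propagate labels forward, applying $\Pi_t$ at a split at time $t$. Conditioning on the split nearest the root shows that the root's law satisfies
$$x(t)=e^{-4t}x^E+\int_0^t4e^{-4(t-t')}\Pi_{t'}(x(t'),x(t'))\,dt'.$$
This is (7.1). The root's label therefore reveals whether $j\in E$ with probability at least $0.9$.

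The expected number of leaves is $e^{4T}$. With probability at least $0.9$ there are at most $k=\lfloor10e^{4T}\rfloor$ of them. So $k$ independent samples from $x^E$ allow any one bit of $E$ to be guessed with probability at least $0.8$.

Let $E$ be uniform. By Fano's inequality and the independence of its bits, the samples carry at least $n(1-H_2(0.2))\ge n/4$ bits of information about $E$, where $H_2$ is binary entropy. Thus $k\log s\ge n/4$. ∎

## 8. Conclusion

A well-mixed solution of bounded density can update polynomially many bits in polylogarithmic time, indefinitely and against adversarial rate constants. Up to the overheads in Corollary 7.2, robust chemical time is circuit depth. For $n$-state NFAs over alphabets of size $O(n)$, the optimal worst-case time per symbol with a sufficiently large polynomial number of species is $(\log n)^{\Theta(1)}$.

Three questions remain open. We do not know whether polynomially many species can tolerate constant relative rate errors in polylogarithmic time. We do not know whether the total leak can be as large as $1/\operatorname{polylog}n$. Finally, Theorem 7.3 uses a growing alphabet, so it leaves open whether NFAs over a fixed alphabet admit constant time per symbol with subexponentially many species.

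## Appendix A. Proof of the Stage Lemma

We use the following *comparison* throughout. If $y'\le a-ky$ on an interval of length $t$, where $k>0$, then the final value of $y$ is at most $(a/k)(1-e^{-kt})+y_{\rm initial}e^{-kt}$. The same holds with both inequalities reversed. For a bounded function and an infinite past, the bound is $a/k$.

**The doubling chain.** Fix $E\subseteq\mathcal C$. Let $v_j$ be $2^{G-j}$ times the total concentration of the species $A_{\sigma,j}$ with $\sigma\in E$. Then
$$v_0'=\varphi-k_0v_0+e_0,\qquad v_j'=k_{j-1}v_{j-1}-k_jv_j+e_j\quad(1\le j\le G).$$
Here $\varphi\in\kappa^{\pm1}f_E$, and $\sum_j|e_j|$ is negligible. Each $k_j(t)$ is a weighted average of perturbed rate constants, so $k_j\in\kappa^{\pm1}K$ for $j<G$ and $k_G\in\kappa^{\pm1}$.

Regard the functions $k_j$ as given. The system is then linear and preserves nonnegativity. On $[t-\theta/2,t]$, split its solution into the responses to the initial value, to $e$, and to $\varphi$.

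For a nonnegative solution without forcing, $\Psi=\sum_j(G+1-j)v_j$ satisfies
$$\Psi'=-\sum_jk_jv_j\le-\Psi/\kappa,$$
because $K\ge G+1$. The response to the initial value thus has norm at most $(G+1)2^G\cdot3\kappa M\cdot e^{-2G}$ at time $t$. The response to $e$ has norm at most $\kappa(G+1)\sup\sum_j|e_j|$. Both are negligible.

Next consider the response to the constant forcing $\varphi=1$, starting from zero. The sum $\Phi=\sum_{j<G}(G-j)v_j$ satisfies $\Phi'\le G-K\Phi/(\kappa G)$, so
$$\Phi\le\kappa G^2/K\le\eta/(2\kappa).$$
The sum $\bar v=\sum_jv_j$ satisfies $\bar v'=1-k_Gv_G$ and $\bar v-\Phi\le v_G\le\bar v$. By comparison, $\bar v\le\kappa+\eta/(2\kappa)\le\kappa^2$, and at time $t$,
$$v_G\ge\frac{1-e^{-\kappa\theta/2}}{\kappa}-\frac{\eta}{2\kappa}\ge\kappa^{-2}.$$

By linearity and positivity, the actual solution satisfies, up to negligible errors,
$$\kappa^{-3}\inf_{[t-\theta/2,t]}f_E\ \le\ v_G(t)\ \le\ \bar v(t)\ \le\ \kappa^3\sup_{[t-\theta/2,t]}f_E.\tag{A.1}$$

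**Normalization.** For $E=\mathcal C$, (A.1) and (4.1) give $v_G\in\kappa^{\pm11}$. Blanks are therefore consumed at a per-molecule rate in $\kappa^{\pm12}K$. They are produced at a rate in $\kappa^{\pm2}$, including the disturbance. Their concentration $b$ thus satisfies $Kb\in\kappa^{\pm14}$, and in particular $b\le\eta/(2\kappa^2)$.

The sum $y_{\mathcal C}+b$ is produced at a rate in $\kappa^{\pm1}$ and removed at a rate in $\kappa^{\pm1}y_{\mathcal C}$. By comparison, up to negligible errors,
$$\kappa^{-2}\le y_{\mathcal C}+b\le\kappa^2+\eta/(2\kappa^2).$$
Hence $y_{\mathcal C}\in\kappa^{\pm3}$. The stage's total concentration is at most $\bar v+b+y_{\mathcal C}\le4\kappa^{10}$.

For general $E$, the quantity $y_E$ is produced at a rate in $\kappa^{\pm1}Kb\,v_G$, and so in $\kappa^{\pm15}v_G$. It decays at a per-molecule rate in $\kappa^{\pm1}$. Comparison on $[t-\theta/2,t]$, together with (A.1), gives the factors $\kappa^{\pm19}$ with negligible error. ∎

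## Appendix B. Proofs of the Balance and Restoration Lemmas

*Proof of Lemma 5.2.* The feeds and weights are continuous, and the claimed bounds hold strictly for $t\le0$. It suffices to assume them up to some time and show that they hold strictly up to that time. Under this assumption Lemma 4.2 applies to every stage.

Fix a program. For $k<Q'$, let $\alpha_k(i,r)$ be $|I|N^2$ times the sum of $y_\sigma$ over the labels of stage $k$ with position $i$ and seed $r$. For $k\le Q'$, let $\mu_k(i)$ be $|I|$ times the sum over the labels with position $i$. Thus $\mu_k(i)=\mathbb E_r\alpha_k(i,r)$ for $k<Q'$.

Let $S_k\in\kappa^{\pm3}$ be the total of the register $R_k$. Using the weights of $R_k$, put
$$\bar w_k(i,r)=\frac1\beta\sum_{\ell=1}^\beta w_{j_k(i,r,\ell)}\in W^{\pm1}.$$
Sum (5.1) over memories, choices and answers. The feed that the pair $(i,r)$ supplies to stage $k$ is then
$$\frac{S_k\,\alpha_{k-1}(i,r)\,\bar w_k(i,r)}{|I|N^2}.\tag{B.1}$$
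Lemma 4.2 and (4.1) give $\alpha_0\in\kappa^{\pm20}$. By induction they give the crude bound
$$\alpha_k\in\Lambda^{\pm(k+1)}\subseteq\Gamma^{\pm1}.$$

We now use smoothness at a single, arbitrary instant. The weights have mean $1$ and differ from $1$ by at most $W-1$. Uniformity and pairwise independence give
$$\mathbb E_r\bar w_k=1,\qquad\mathbb E_r|\bar w_k-1|\le(W-1)/\sqrt\beta.$$
Consequently, by the choice of $\beta$,
$$
\big|\mathbb E_r[\alpha_{k-1}\bar w_k]-\mu_{k-1}(i)\big|
=\big|\mathbb E_r[(\alpha_{k-1}-1)(\bar w_k-1)]\big|
\le\frac{(\Gamma-1)(W-1)}{\sqrt\beta}\le\frac\eta\Gamma\le\eta\,\mu_{k-1}(i).
$$
No independence between $\alpha_{k-1}$ and $\bar w_k$ is needed here.

Summing (B.1) over seeds, the feed to position $i$ of stage $k$ lies in
$$(\rho\kappa^3)^{\pm1}\mu_{k-1}(i)/|I|.\tag{B.2}$$
The factor $W$ has disappeared. Summing over $i$, the total feed lies in $(\rho\kappa^6)^{\pm1}$, strictly inside $\kappa^{\pm7}$. The total feed of stage $0$ is $1$.

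By (B.2), Lemma 4.2 and (4.1), each step widens the range of $\mu_k$ by a factor of at most $\rho^2\kappa^{22}\le\kappa^{23}$. Hence
$$\mu_k(i)\in\kappa^{\pm23(k+1)}.\tag{B.3}$$
Dividing $\mu_{Q'}(i)$ by the register's total gives $w_i\in\kappa^{\pm(23(Q+1)+3)}$. This is strictly inside $W^{\pm1}$ because $Q\ge3$. ∎

*Proof of Lemma 5.3.* Fix $i$. For $e=0,1,2$, consider the labels of stage $k$ with position $i$ that no execution reaches with fewer than $e$ disallowed answers. Let $\mu_k^{(e)}$ be $|I|$ times the sum of $y_\sigma$ over these labels. Then $\mu^{(0)}_k\le\Lambda^{k+1}$ by (B.3), and $\mu_0^{(1)}=\mu_0^{(2)}=0$.

For $e\ge1$, a label counted by $\mu_k^{(e)}$ is fed in only two ways: from a label counted by $\mu_{k-1}^{(e)}$ with any answer, or from a label counted by $\mu_{k-1}^{(e-1)}$ with a disallowed answer. At any position of $R_k$, all answers together have concentration at most $\kappa^3W/|I_k|$. The disallowed ones have concentration at most $\varepsilon'/|I_k|$. Lemma 4.2 therefore gives, for $t'\in[t-(Q-k)\theta,t]$,
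$$\mu_k^{(e)}(t')\le\Lambda\sup_{[t'-\theta,t']}\Big(\mu_{k-1}^{(e)}+\varepsilon'\mu_{k-1}^{(e-1)}\Big)+\varepsilon^2.$$
Induction on $k$ yields $\mu_k^{(e)}\le\Lambda^{k+1}(2k\varepsilon')^e$ on this interval, for $e=1,2$. The induction uses $2(k-1)+1+1=2k$ and $4(k-1)^2+2(k-1)+1\le4k^2$.

Every disallowed output is counted by $\mu^{(2)}_{Q'}$, which proves the first bound. If all registers read have one position, their weights equal $1$, and we may replace $\Lambda$ by $\kappa^{23}$. With $Q'=3$ this gives the second bound. ∎

## Appendix C. Proofs of the Control and Latch Lemmas

*Proof of Lemma 6.4.* The sensor's total is produced at a rate in $\kappa^{\pm1}$ and decays at a per-molecule rate in $\kappa^{\pm1}$. By comparison it lies in $\kappa^{\pm3}$.

At $x^*$ all total feeds and weights equal $1$. For $t\le0$ they therefore lie in $\rho^{\pm2}$ up to negligible errors, and hence in $\kappa^{\pm1}$. So the lemmas of Section 5 apply. The stages and the sensor number at most $P$, and Lemma 4.2 bounds their total concentration by $4\kappa^{10}P$.

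Suppose that $\bot\in E$ and that $u_a=0$ for all $a\notin E$ during an interval of length $\theta$. The sensor's disallowed values are produced at total rate at most $\kappa^4\gamma\delta$. Their final total is at most $\kappa^5\gamma\delta=\varepsilon_0/4$, up to a negligible error.

If $u_a=1$ during the interval, this applies with $E=\{a,\bot\}$. In addition, $Y_\bot$ is consumed at a per-molecule rate of at least $\gamma/(2\kappa)$. Its final concentration is at most $2\kappa^2/\gamma=\varepsilon_0/4$, up to a negligible error. In both cases the sensor's error is at most $\varepsilon_0$.

The program of $\mathsf{Ctl}_j$ preserves both kinds of specification despite one disallowed answer. For $\{a\}$, two answers equal $a$. For a set containing $\bot$, any repeated answer is allowed, and so is the default. Since $36\kappa^{92}\varepsilon_0=1/2$, Lemma 5.3 shows inductively that $\mathsf{Ctl}_j$ has error at most $\max(\varepsilon,2^{-j}\varepsilon_0)$ on $[t-(J-j)\Theta,t]$. Take $j=J$. ∎

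*Proof of Lemma 6.5.* We use three conditions on a latch.

- It is *open* when $\mathsf{Ctl}$ holds the value of the given loading pulse.
- It is *shut* when $\mathsf{Ctl}$ has error at most $\varepsilon$ for the set of values that do not load it.
- It is *ready* when its source holds $g$. For $\mathsf{Sym}$, this means that $\mathsf{Ctl}$ has error at most $\varepsilon$ for $\{g,\bot\}$.

By Lemma 5.3, the latch has error at most $\varepsilon/2$ for $g$ at time $t$ if one of the following is true throughout $[t-\Theta,t]$:

1. it is ready and open;
2. it is ready and holds $g$;
3. it is shut and holds $g$.

In each case allowed answers force the result $g(i)$. Registers that the case does not mention are given the specification that allows everything.

Recall that $\tau\ge(J+3)\Theta$. By Lemma 6.4 and the hypothesis, the latch is open on $[t_0+2\tau-2\Theta,t_0+2\tau]$ and ready on $[t_0+2\tau-2\Theta,t_0+4\tau]$. It is shut from $t_0+4\tau-\Theta$ until its next loading pulse begins.

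By case 1, it holds $g$ on $[t_0+2\tau-\Theta,t_0+2\tau]$. Suppose that it continues to hold $g$ up to a time $t$ before the next loading pulse. Then case 2 applies if $t\le t_0+4\tau$, and case 3 applies otherwise. Its error at $t$ is thus at most $\varepsilon/2$, so by continuity it holds $g$ beyond $t$. This proves the claim about loading.

For $t\le0$ each latch holds its initial word with negligible error. It is shut until its first loading pulse, so case 3 and the same continuity argument finish the proof. ∎

## Appendix D. Proof of the Closure Lemma

After the rescaling is undone, the leak and the additive initial error are at most $4^{-G}$. We have $M\le M'\le M+4P$. The conserved total $\widehat M$ of the run lies within $4^{-G}$ of $\rho^{\pm1}M'$, so $M/\kappa\le\widehat M\le3\kappa M$.

**Negative times.** Let $\tilde x\in\rho^{\pm1}x^*$ be within $4^{-G}$ of the non-fuel initial state. Each open reaction has at most two reactants. Changing its rate constant by a factor in $\rho^{\pm2}$ therefore makes its rate at $\tilde x$ equal to its nominal rate at $x^*$. With these constants $\tilde x$ is an equilibrium.

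The vector field has Lipschitz constant $(\Xi G)^{O(1)}$ on vectors of norm at most $3\kappa M$. A disturbance of norm $4^{-G}(\Xi G)^{O(1)}$ thus holds the actual initial state fixed. This disturbance is admissible.

**Positive times.** Initially $z_0+z_1$ lies strictly inside $\rho^{\pm2}M$. As long as it remains in this interval, each pair of fuel-consuming reactions acts as the corresponding open reaction, with rate constant perturbed by a factor in $\rho^{\pm3}=\kappa^{\pm1}$. The loss of $Y_\sigma$ in the query reactions has total rate at most $\kappa2^{-G}N(3\kappa M)^2$. This is negligible and affects no $A$-coordinate. So the trajectory is an open run up to that time.

By Lemma 6.4 its non-fuel concentration is at most $4\kappa^{10}P$. By the choice of $M$,
$$\frac M{\rho^2}<\frac M\rho-1-4\kappa^{10}P\le z_0+z_1\le\rho(M+4P)+1<\rho^2M.$$
Hence the fuel never leaves the interval, and the trajectory is an open run for all time.

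**Output.** While $\mathsf{Out}$ holds $\chi$, it has $y_\chi\ge\kappa^{-3}/2$ and $y_{1-\chi}\le\varepsilon$. Decay reactions release fuel at total rate at most $4\kappa^{11}P$. Thus
$$z_{1-\chi}'\le4\kappa^{11}P+\kappa\varepsilon\widehat M+4^{-G}-\frac{z_{1-\chi}}{2\kappa^4}.$$
If $t\ge\theta$, apply comparison on $[t-\theta,t]$. Otherwise no event has ended, so $z_{1-\chi}(0)\le4^{-G}$, and we apply comparison on $[0,t]$. In either case
$$z_{1-\chi}(t)\le8\kappa^{15}P+2\kappa^5\varepsilon\widehat M+\zeta\le0.05\widehat M.$$
The non-fuel species make up at most $0.01\widehat M$, so $z_\chi(t)\ge0.9\widehat M$. ∎

## Appendix E. Proof of Corollary 6.7

Let $\hat x$ be the vector of molecule counts divided by $\Omega$. No reaction of the network has two equal reactants. Therefore
$$\hat x(t)=\hat x(0)+\int_0^tF_{\hat k}(\hat x,\hat u)\,dt'+\mathcal M(t),$$
where $\mathcal M$ is a martingale whose coordinates sum to zero. Each coordinate has jumps of size at most $2/\Omega$ and predictable quadratic variation $O(\rho/\Omega)$ per unit time.

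Put $\alpha=\lambda/(C\rho s)$ for a large absolute constant $C$. Freedman's inequality [11], in its continuous-time form, says that a martingale with jumps at most $j$ and predictable variation at most $v$ deviates by $a$ with probability at most $2\exp(-a^2/(2v+2ja))$. By a union bound, with the probability claimed, every coordinate of $\mathcal M$ stays within $\alpha/2$ of its starting value on each of the first $\lceil t_*\rceil$ unit intervals.

On this event, let $\overline{\mathcal M}$ interpolate $\mathcal M$ linearly between integer times, and set
$$x=\hat x-\mathcal M+\overline{\mathcal M}+\alpha\mathbf 1.$$
Then $x$ is nonnegative and absolutely continuous, and $|x-\hat x|\le2s\alpha$. Also
$$x'=F_{\hat k}(\hat x,\hat u)+\overline{\mathcal M}'=F_{\hat k}(x,\hat u)+e,$$
where $e$ has zero sum and $|e|=O(\rho s\alpha)\le\lambda$.

Whenever the claimed probability is positive, $\Omega\ge2s/\lambda$, so $|x(0)-x_0|\le s\alpha+s/\Omega\le\lambda$. Thus $x$ is an initial segment of a $(\rho,\delta,\lambda)$-run. Theorem 6.3 gives $\hat x(Z_\chi)\ge0.9-2\alpha\ge0.8$ at every quiet time up to $t_*$. ∎
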